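# The one-sigma rule for Gaussian quadratic forms and Bondesson's class

Claude

*Autonomous unpublished manuscript*

**Abstract.** A normal variable lies within one standard deviation of its mean with probability 0.6827. Sun, Hu and Sun showed, one family at a time, that this number is a lower bound for several infinitely divisible laws. For the $F$ distribution they left the problem open beyond four numerator degrees of freedom. We prove the bound for every finite-variance law in the Goldie–Steutel–Bondesson class. This class contains all of those families, all generalized gamma convolutions and all quadratic polynomials in normal variables. Each tail is separately at most 0.1587, with equality only for the normal law. The extremal laws at every other positive threshold are shown to lie in one explicit one-parameter family. Among gamma convolutions of bounded total shape, the gamma law is extremal at one standard deviation, which settles both forms of the problem for the $F$ distribution. The Dickman law shows that the bound fails for self-decomposable laws in general.

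## 1. Introduction

The interval "mean plus or minus one standard deviation" is routinely read as having 68% coverage. Chebyshev's inequality gives no support for this reading, and Cantelli's inequality bounds each tail only by $1/2$. One can ask for which laws

$$P\{|X-\mathrm EX|\le \operatorname{sd}(X)\}\ \ge\ P(|Z|\le 1)\approx0.6827, \tag{1.1}$$

where $Z$ is standard normal.

Sun, Hu and Sun [9] proved (1.1) for gamma laws. In [10] they raised the problem for continuous infinitely divisible laws. They verified it separately for the Laplace, Gumbel, logistic, Pareto, infinitely divisible Weibull, log-normal, Student and inverse Gaussian families. In [11] they considered the $F(d_1,d_2)$ law, for both (1.1) and the stronger inequality in which the standardized $\chi^2_{d_1}$ law replaces the normal. They proved both for $d_1\le4$, leaving $d_1\ge5$ open. For general infinitely divisible laws, Zhang, Hu and Sun [14] showed that the left side of (1.1) has a positive infimum. We know of no earlier proof of (1.1) even for sums of chi-square variables with unequal weights.

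We prove a one-sided strengthening of (1.1) for all finite-variance infinitely divisible laws whose Lévy density is completely monotone on each half-line. We also prove both inequalities for every $F$ law with finite variance, and show that infinite divisibility alone does not suffice.

The proofs are variational. Differentiating in a weight by adding an exponential summand is a technique of Bock *et al.* [3] and Székely and Bakirov [12], who compared gamma sums with a fixed mean. Ng and Joe ([7], Lemma A.1) treat a weighted chi-square probability by excluding stationary points with a second-order condition, and by using monotonicity in the degrees of freedom on the boundary. We use both of these steps. The additional observation here is that, for exponential jumps, the first-order conditions determine the second variation completely.

Section 2 defines the classes of laws. Section 3 states the results, Section 4 gives examples and a counterexample, and Section 5 lists remaining questions. The proofs are in Appendix A. Appendix B verifies that the standard families belong to the class.

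## 2. Classes of distributions

Throughout, $E,E',E_1,E_2,\dots$ are standard exponential variables, and $G_\alpha$ is gamma with shape $\alpha$ and scale 1. Variables appearing in a sum are independent. We write $\phi$ for the standard normal density and $\bar\Phi(t)=P(Z\ge t)$. For a non-degenerate $X$ with finite variance, put

$$p_+(X)=P\{X\ge \mathrm EX+\operatorname{sd}(X)\},\qquad p_-(X)=p_+(-X).$$

### 2.1. Bondesson's class

Let $m\in\mathbb R$ and let $\nu$ be a finite measure on $\mathbb R$. Denote by $B(m,\nu)$ the law with characteristic function

$$\exp\Big\{imu-\frac{u^2}{2}\int\frac{\nu(d\lambda)}{1-i\lambda u}\Big\}, \tag{2.1}$$

and by $\mathcal B$ the set of all such laws. For $\lambda\neq0$,

$$-\frac{u^2}{2(1-i\lambda u)}=\frac1{2\lambda^2}\Big(\frac1{1-i\lambda u}-1-i\lambda u\Big). \tag{2.2}$$

Thus $B(m,\nu)$ is infinitely divisible. It has a Gaussian component of variance $\nu(\{0\})$, and compensated jumps distributed as $\lambda E$ at rate $\nu(d\lambda)/(2\lambda^2)$. Its mean is $m$ and its variance is $\nu(\mathbb R)$.

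By Bernstein's theorem, $\mathcal B$ consists exactly of the finite-variance infinitely divisible laws with a Lévy density $\ell$ for which $\ell(x)$ and $\ell(-x)$ are completely monotone in $x>0$. This is the finite-variance part of the Goldie–Steutel–Bondesson class [2, 4]. It is closed under convolution and affine maps.

### 2.2. Poisson–exponential laws

Let $T_r=E_1+\dots+E_N$, where $N$ is Poisson with mean $r$. Define $X_0=Z$ and

$$X_\lambda=\lambda(T_r-r),\qquad r=\frac1{2\lambda^2},\quad\lambda\ne0 .$$

By (2.2), $X_\lambda$ has law $B(0,\delta_\lambda)$.

### 2.3. Generalized gamma convolutions

A generalized gamma convolution (GGC) is a law on $[0,\infty)$ with Laplace transform

$$\exp\Big\{-as-\int_{(0,\infty)}\log(1+\lambda s)\,U(d\lambda)\Big\},\qquad a\ge0. \tag{2.3}$$

We call the total mass of $U$ the *total shape*. The variance is $\int\lambda^2\,U(d\lambda)$, and when it is finite the law belongs to $\mathcal B$ (Appendix B). For example, $\sum_{j=1}^n\lambda_jZ_j^2$ with positive weights has total shape $n/2$.

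## 3. Main theorems

Proposition 3.1 reduces the one-sided extremal problem over $\mathcal B$ to a single real parameter. Theorem 3.1 solves it at one standard deviation, and Theorem 3.2 sharpens the answer when the total shape is bounded.

For $t>0$, let

$$M(t)=\sup P\{X\ge \mathrm EX+t\operatorname{sd}(X)\},$$

where the supremum is over non-degenerate laws in $\mathcal B$.

**Proposition 3.1 (Sharp one-sided Chebyshev inequality).** *For every $t>0$ the supremum $M(t)$ is attained. Every maximizer, after standardization, has the law of $X_\lambda$ for some $\lambda\in\mathbb R$. In particular,*

$$M(t)=\max_{\lambda\in\mathbb R}P(X_\lambda\ge t).$$

**Theorem 3.1.** *Let $X$ have a non-degenerate law in $\mathcal B$.*

1. *Both $p_+(X)$ and $p_-(X)$ are at most $\bar\Phi(1)\approx0.1587$. Equality in either bound holds only if $X$ is normal.*
2. *$P\{|X-\mathrm EX|<\operatorname{sd}(X)\}\ge P(|Z|<1)$, with equality only if $X$ is normal.*

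*Moreover, $M(t)>\bar\Phi(t)$ for every positive $t\ne1$.*

So $t=1$ is the only positive threshold at which the one-sided normal approximation is conservative throughout $\mathcal B$. The Edgeworth expansion explains why this threshold is special: its skewness term is proportional to $t^2-1$. The theorem itself requires no closeness to normality and no moments beyond the second.

**Theorem 3.2.**

1. *The function $\alpha\mapsto p_+(G_\alpha)$ is strictly increasing on $(0,\infty)$. The function $\alpha\mapsto p_-(G_\alpha)$ vanishes on $(0,1]$ and is strictly increasing on $[1,\infty)$.*
2. *Let $X$ be a non-degenerate GGC with finite variance and total shape at most $\alpha<\infty$. Then*
$$p_+(X)\le p_+(G_\alpha),\qquad p_-(X)\le p_-(G_\alpha).$$

Part (2) implies that equal weights maximize both one-sigma tails of a positive combination of $n$ independent $\chi^2_1$ variables. It also answers the question left in [11].

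**Corollary 3.1.** *Let $X$ have the $F(d_1,d_2)$ law, with real $d_1>0$ and $d_2>4$. Then*

$$P\{|X-\mathrm EX|\le\operatorname{sd}(X)\}\ \ge\ P\{|\chi^2_{d_1}-d_1|\le\sqrt{2d_1}\}\ >\ P(|Z|\le1).$$

## 4. Examples

**Example 1 (Quadratic polynomials).** Let $Q$ be a non-degenerate polynomial of degree at most two in a normal vector. The quadratic part may be indefinite, and the mean vector and covariance matrix are arbitrary. The law of $Q$ is in $\mathcal B$, so Theorem 3.1 applies.

One instance is $Q=\sum_j\lambda_jZ_j^2$, the limit law of likelihood ratio statistics for nested or overlapping misspecified models with equivalent best fits [13]. For all real weights, not all zero,

$$P\Big\{Q\ge\sum_j\lambda_j+\Big(2\sum_j\lambda_j^2\Big)^{1/2}\Big\}<\bar\Phi(1).$$

**Example 2 (A bounded number of positive weights).** For $Q=\sum_{j=1}^n\lambda_jZ_j^2$ with $\lambda_j\ge0$, Theorem 3.2 gives the bounds in Table 1. For finite $n$, each is attained by equal weights.

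*Table 1. Sharp bounds for $n$ non-negative weights, to four decimals.*

| $n$ | 1 | 2 | 4 | 8 | $\infty$ |
|---|---|---|---|---|---|
| Largest $p_+$ | 0.1202 | 0.1353 | 0.1452 | 0.1512 | 0.1587 |
| Largest $p_-$ | 0 | 0 | 0.1172 | 0.1429 | 0.1587 |
| Smallest coverage | 0.8798 | 0.8647 | 0.7375 | 0.7059 | 0.6827 |

**Example 3 (Sums from different families).** Every family treated in [9–11] lies in $\mathcal B$ when its variance is finite. Hence (1.1) holds for all linear combinations of independent variables from these families, such as sums and differences of log-normal variables.

**Example 4 (Failure for a self-decomposable law).** The Dickman law has Lévy density $1/x$ on $(0,1)$, so it is self-decomposable. Its mean is 1 and its variance is $1/2$. Its density is $e^{-\gamma}$ on $(0,1]$ and $e^{-\gamma}(1-\log x)$ on $[1,2]$, where $\gamma$ is Euler's constant ([1], Chapter 4). With $s=2^{-1/2}$,

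$$P(|X-1|\le s)=e^{-\gamma}\{3s-(1+s)\log(1+s)\}=0.6784\ldots<P(|Z|\le1).$$

The strict inequality persists after adding a small independent normal variable. So (1.1) can fail for a self-decomposable law with a smooth positive density.

## 5. Discussion

Complete monotonicity of the Lévy density is sufficient for the one-sigma rule, and self-decomposability is not. The proof depends on the fact that the convolution of two exponential laws is a divided difference of exponential laws. This is what ties the second variation to the first.

We do not determine the best constant in (1.1) over all self-decomposable or all infinitely divisible laws. We also do not determine the sharp two-sided bound over $\mathcal B$ when $t\ne1$. There the two tails are maximized by different laws, so Proposition 3.1 gives only the upper bound $2M(t)$.

## Appendix A: Proofs

### A.1. Notation

For a random variable $Y$ and $\lambda\ne0$, define

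$$\psi(\lambda)=P(Y+\lambda E\ge0)-P(Y\ge0),\qquad h(\lambda)=\psi(\lambda)/\lambda .$$

Explicitly,

$$\psi(\lambda)=\begin{cases}\mathrm E[e^{Y/\lambda};\,Y<0],&\lambda>0,\\ -\mathrm E[e^{Y/\lambda};\,Y\ge0],&\lambda<0.\end{cases} \tag{A.1}$$

Hence $\psi$ and $h$ are smooth on $\mathbb R\setminus\{0\}$, whatever the law of $Y$.

We write $g[\lambda,\mu]=\{g(\lambda)-g(\mu)\}/(\lambda-\mu)$, with $g[\lambda,\lambda]=g'(\lambda)$. The law of $\lambda E$ is denoted by $\varepsilon_\lambda$. Two technical lemmas are proved in Section A.6.

### A.2. Proof of Proposition 3.1

*Step 1: existence.* Take $V_n\sim B(0,\nu_n)$ with $\nu_n(\mathbb R)=1$ and $P(V_n\ge t)\to M(t)$. Along a subsequence, $\nu_n$ converges vaguely to a measure $\nu$ of mass $\sigma^2\le1$. For $u\ne0$, the integrand in (2.1) is continuous in $\lambda$ and vanishes at infinity. So $V_n$ converges in law to $V\sim B(0,\nu)$.

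Since $[t,\infty)$ is closed, $P(V\ge t)\ge M(t)\geq\bar\Phi(t)>0$. Therefore $\sigma>0$ and $P(V\ge t\sigma)\ge M(t)$, so $V$ is a maximizer.

Now let $X$ be any standardized maximizer, and put $Y=X-t$. Then

$$Y\sim B(-t,\nu),\qquad \nu(\mathbb R)=1,\qquad P(Y\ge0)=M(t).$$

Suppose that $Y'$ has a law in $\mathcal B$ with mean $-t+d_1$ and variance $1+2d_2>0$. Since $\sqrt{1+2d_2}\le1+d_2$, we have $\mathrm EY'+t\operatorname{sd}(Y')\le d_1+td_2$. Consequently,

$$d_1+td_2=0\quad\Longrightarrow\quad P(Y'\ge0)\le M(t). \tag{A.2}$$

Put $w(\lambda)=\lambda+t\lambda^2$. We show that $\nu$ is a point mass.

*Step 2: perturbing the jump rates.* Let $\eta$ be a finite signed measure with compact support in $\mathbb R\setminus\{0\}$. Call $\eta$ admissible if $\nu+2s\lambda^2\eta\ge0$ for all small $s>0$. For such $s$, define

$$Q_{s\eta}=B\Big(-t+s\int\lambda\,d\eta,\ \nu+2s\lambda^2\eta\Big),\qquad \Delta=\int(\varepsilon_\lambda-\delta_0)\,\eta(d\lambda).$$

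Comparing characteristic functions by means of (2.2) gives

$$Q_{s\eta}=Q_0*\sum_{k\ge0}\frac{s^k\Delta^{*k}}{k!}, \tag{A.3}$$

where $Q_0$ is the law of $Y$ and the series converges in total variation. By Lemma A.1(1),

$$Q_{s\eta}[0,\infty)=M(t)+s\int\psi\,d\eta+\frac{s^2}2\iint\lambda\mu\,h[\lambda,\mu]\,\eta(d\lambda)\eta(d\mu)+O(s^3). \tag{A.4}$$

If $\int w\,d\eta=0$, then (A.2) shows that the left side is at most $M(t)$ for small $s>0$.

*Step 3: the support of $\nu$ has at most one non-zero point.* Suppose that it contains distinct non-zero points $\lambda_1,\lambda_2$. Choose disjoint compact neighbourhoods $I_1,I_2\subset\mathbb R\setminus\{0\}$ of these points. Let $\eta_j$ be the restriction of $\nu$ to $I_j$, normalized to have mass 1. Every linear combination of $\eta_1$ and $\eta_2$ is admissible, and remains so after adding a point mass $\delta_\mu$ with $\mu\ne0$.

If the neighbourhoods are small, the two vectors $(\int\lambda\,d\eta_j,\int\lambda^2d\eta_j)$ are close to $(\lambda_j,\lambda_j^2)$ and hence linearly independent. So there are linear combinations $\eta_0,\eta_*$ of $\eta_1,\eta_2$ with

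$$\int(\lambda,\lambda^2)\,d\eta_0=(1,0),\qquad\int(\lambda,\lambda^2)\,d\eta_*=(-t,1).$$

Put $c=\int\psi\,d\eta_0$ and $\chi=\psi-cw$.

Take $\eta=\delta_\mu-w(\mu)\eta_0$ in (A.4). The first-order term must be non-positive, so

$$\chi(\mu)\le0\qquad\text{for all }\mu\ne0.$$

Since $\mathrm EY<0$, we have $P(Y<0)>0$. By (A.1), $\psi(1)>0$, and therefore $c>0$.

Next take $\eta=-\eta_j+(\int w\,d\eta_j)\eta_0$. This gives $\int\chi\,d\eta_j\ge0$. As $\chi$ is continuous and non-positive, it vanishes on the supports of $\eta_1$ and $\eta_2$. These points are maxima of $\chi$, so $\chi'$ vanishes there too. Since $h(\lambda)=c(1+t\lambda)+\chi(\lambda)/\lambda$, it follows that

$$h[\lambda,\mu]=ct$$

for all $\lambda,\mu$ in the union of the two supports, including $\lambda=\mu$.

Finally take $\eta=\eta_*$. Here $\int w\,d\eta_*=0$ and $\int\psi\,d\eta_*=c\int w\,d\eta_*=0$. So (A.4) becomes

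$$Q_{s\eta_*}[0,\infty)=M(t)+\tfrac12ct^3s^2+O(s^3).$$

This exceeds $M(t)$ for small $s>0$, contradicting (A.2).

*Step 4: a Gaussian component cannot accompany jumps.* It remains to exclude $\nu=v\delta_0+(1-v)\delta_\lambda$ with $0<v<1$ and $\lambda\ne0$. In this case $q(x)=P(Y+x\ge0)$ has bounded derivatives of all orders. Now put $c=q'(0)>0$ and $\chi=\psi-cw$.

Replace $v$ by $v+2s$, leaving the jumps unchanged, and shift the law by $-ts$. Condition (A.2) applies for small $s$ of either sign. By the heat equation, the mass of $[0,\infty)$ changes by $s\{q''(0)-tc\}+O(s^2)$. Hence

$$q''(0)=ct.$$

For $\mu\ne0$, shift $Q_{s\delta_\mu}$ by $-sw(\mu)$. Condition (A.2) applies for small $s>0$, and also for small $s<0$ when $\mu=\lambda$. By Lemma A.1(2), the derivative of $P(Y+\mu E+x\ge0)$ at $x=0$ is $h(\mu)$. Using (A.3) and Lemma A.1(1), the shifted law gives $[0,\infty)$ the mass

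$$M(t)+s\chi(\mu)+\frac{s^2}{2}\Big[w(\mu)^2q''(0)-2w(\mu)\{h(\mu)-c\}+\mu^2h'(\mu)\Big]+O(s^3).$$

The first-order term gives $\chi\le0$ and $\chi(\lambda)=0$, and so $\chi'(\lambda)=0$. Thus $h(\lambda)-c=ct\lambda$ and $h'(\lambda)=ct$. At $\mu=\lambda$ the square bracket equals

$$ct\{w(\lambda)-\lambda\}^2=ct^3\lambda^4>0,$$

which again contradicts (A.2). Therefore $\nu$ is a point mass. ∎

### A.3. Proof of Theorem 3.1

*Proof of (1) and (2).* By Proposition 3.1, the assertion for $p_+$ follows once we show that no $\lambda\neq0$ maximizes $P(X_\lambda\ge1)$. Put

$$r=\frac1{2\lambda^2},\qquad x=r+\frac1\lambda=r(1+2\lambda).$$

The event $\{X_\lambda\ge1\}$ is $\{T_r\ge x\}$ when $\lambda>0$, and $\{T_r\le x\}$ when $\lambda<0$. Its probability is 0 for $\lambda<-1/2$, and $e^{-2}<\bar\Phi(1)$ for $\lambda=-1/2$. So we may assume $\lambda>-1/2$, that is, $x>0$.

Let $N,N'$ be independent Poisson variables with means $r,x$, and put $q_k=P(N-N'=k)$. Viewing $T_r$ as the $N$th arrival time of a unit-rate Poisson process gives

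$$u:=P(T_r>x)=P(N-N'\ge1).$$

The usual Poisson identities give $\partial_ru=q_0$, $\partial_xu=-q_1$ and

$$\partial_rq_k=q_{k-1}-q_k,\qquad\partial_xq_k=q_{k+1}-q_k,\qquad kq_k=rq_{k-1}-xq_{k+1}. \tag{A.5}$$

On each branch $\lambda=\pm(2r)^{-1/2}$, regard $x$ and $u$ as functions of $r$. Then $x'=1+\lambda$ and $x''=-\lambda^3$, so

$$u'=q_0-(1+\lambda)q_1,$$

$$u''=(q_{-1}-q_0)+2(1+\lambda)(q_1-q_0)-(1+\lambda)^2(q_2-q_1)+\lambda^3q_1 .$$

Suppose $u'=0$. The last identity in (A.5), for $k=0$ and $k=1$, gives

$$q_{-1}=(1+2\lambda)q_1,\qquad q_2=\frac{1+\lambda-2\lambda^2}{1+2\lambda}\,q_1=(1-\lambda)q_1 .$$

Substituting,

$$u''=\{\lambda-2\lambda(1+\lambda)+\lambda(1+\lambda)^2+\lambda^3\}\,q_1=2\lambda^3q_1 .$$

The probability $P(X_\lambda\ge1)$ equals $u$ for $\lambda>0$ and $1-u$ for $-1/2<\lambda<0$. In both cases every stationary point is a strict local minimum. So the normal law is the only maximizer.

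Applying this to $-X$ gives the assertion for $p_-$. Adding the two bounds gives (2).

*Proof of the last assertion.* For integer $r$, the variable $T_r$ is a sum of $r$ independent copies of the non-lattice variable $T_1$. The third cumulant of $X_\lambda$ is $3\lambda$. The one-term Edgeworth expansion ([5], Section XVI.4, Theorem 1) gives, along $\lambda=\pm(2r)^{-1/2}$,

$$P(X_\lambda\ge t)=\bar\Phi(t)+\tfrac12\lambda(t^2-1)\phi(t)+o(|\lambda|).$$

For $t\ne1$, choose $\lambda$ small with the sign of $t^2-1$. ∎

### A.4. Proof of Theorem 3.2

The function $\chi$ and the constant $c$ are those of Lemma A.2. Positive weights treat $p_+$ and negative weights treat $p_-$.

*Proof of (1).* If $\alpha\le1$, then $\alpha-\sqrt\alpha\le0$, so $p_-(G_\alpha)=0$. Fix $\alpha>0$, with $\alpha>1$ in the case of $p_-$. Put

$$\lambda=\pm\alpha^{-1/2},\qquad Y=\lambda(G_\alpha-\alpha)-1.$$

Identity (A.8) below, at $y=0$, reads $(1+\alpha\lambda)c=\alpha\psi(\lambda)$. Since $1/\alpha=\lambda^2$, this says $\chi(\lambda)=0$. By Lemma A.2, $\chi(\lambda z)>0$ for $0<z<1$.

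For $s>0$,

$$p_\pm(G_{\alpha+s})=P\big\{Y+\lambda G_s-s\lambda-(\sqrt{1+s\lambda^2}-1)\ge0\big\}.$$

The function $q(x)=P(Y+x\ge0)$ is bounded, and is smooth near 0 with $q'(0)=c$. By dominated convergence,

$$\lim_{s\downarrow0}\frac{\mathrm E\,q(\lambda G_s)-q(0)}s=\int_0^\infty\{q(\lambda x)-q(0)\}\frac{e^{-x}}x\,dx=\int_0^1\psi(\lambda z)\frac{dz}z .$$

The last equality uses $e^{-x}/x=\int_0^1z^{-2}e^{-x/z}dz$. The gamma distribution function is jointly smooth in its shape and its positive argument, so the chain rule gives

$$\frac d{d\alpha}\,p_\pm(G_\alpha)=\int_0^1\psi(\lambda z)\frac{dz}z-c\Big(\lambda+\frac{\lambda^2}2\Big)=\int_0^1\chi(\lambda z)\frac{dz}z>0 .$$

*Proof of (2).* First let $W_1,\dots,W_n$ be independent gamma variables with shape $\beta=\alpha/n$. Maximize $p_+(\sum_j\lambda_jW_j)$ subject to $\beta\sum_j\lambda_j^2=1$, with all weights non-negative or all non-positive. The constraint set is compact. The objective is continuous because these laws have no atoms, so a maximizer exists. We may assume that the maximum is positive.

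Discard the zero weights of the maximizer, leaving $\lambda_1,\dots,\lambda_k$. Put

$$Y=b+\sum_{j\le k}\lambda_jW_j,\qquad b=-\beta\sum_j\lambda_j-\Big(\beta\sum_j\lambda_j^2\Big)^{1/2}.$$

The objective is $P(Y\ge0)$. It is invariant under rescaling of the weights, so its unconstrained gradient in $\lambda_1,\dots,\lambda_k$ vanishes. By (A.9) below, the $j$th component of this gradient is

$$\beta h(\lambda_j)-c\beta(1+\lambda_j)=\beta\chi(\lambda_j)/\lambda_j .$$

Lemma A.2 now shows that $\lambda_1=\dots=\lambda_k$. The maximum is therefore $p_\pm(G_{k\beta})$, which is at most $p_\pm(G_\alpha)$ by part (1).

For a general $X$, we may take $a=0$ in (2.3). Add mass at 0 to $U$ so that its total mass is $\alpha$. Let $L$ be the quantile function of $U/\alpha$, with $L(0)=0$, and put

$$S_n=\sum_{j=1}^nL\Big(\frac{j-1}n\Big)W_j .$$

The step functions $L(\lfloor nx\rfloor/n)$ are bounded by $L\in L^2(0,1)$ and converge to $L$ almost everywhere. By dominated convergence, the Laplace transform, mean and variance of $S_n$ converge to those of $X$. The law of $X$ has an infinite Lévy measure and hence no atoms ([8], Theorem 27.4). So

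$$p_\pm(X)=\lim_n p_\pm(S_n)\le p_\pm(G_\alpha).\qquad∎$$

### A.5. Proof of Corollary 3.1

Put $\alpha=d_1/2$ and $\beta=d_2/2>2$. Up to scale, $X$ is a ratio $G_\alpha/G_\beta$ of independent gamma variables, and it has finite variance. Its density is proportional to $x^{\alpha-1}(1+x)^{-\alpha-\beta}$, so it is a GGC (Appendix B). For $s>0$,

$$\mathrm Ee^{-sG_\alpha/G_\beta}=\mathrm E(1+s/G_\beta)^{-\alpha}\ge P(G_\beta\ge1)(1+s)^{-\alpha}.$$

Hence $\int\log(1+\lambda s)\,U(d\lambda)\le\alpha\log(1+s)+O(1)$. Divide by $\log s$ and let $s\to\infty$. Fatou's lemma shows that the total shape is at most $\alpha$.

The first inequality follows from Theorem 3.2(2), and the second from Theorem 3.1(2). ∎

### A.6. Technical lemmas

**Lemma A.1.** *Let $Y$ have law $Q_0$, and let $\lambda,\mu\ne0$.*

1. *$\{Q_0*(\varepsilon_\lambda-\delta_0)*(\varepsilon_\mu-\delta_0)\}[0,\infty)=\lambda\mu\,h[\lambda,\mu]$.*
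2. *If $Y$ has no atoms, then $Y+\lambda E$ and $Y+\lambda E+\mu E'$ have bounded continuous densities $f_\lambda$ and $f_{\lambda,\mu}$, with*
$$f_\lambda(0)=h(\lambda),\qquad f_{\lambda,\mu}(0)=\psi[\lambda,\mu].$$

*Proof.* For $\lambda\ne\mu$, partial fractions applied to the characteristic functions give

$$\varepsilon_\lambda*\varepsilon_\mu=\frac{\lambda\varepsilon_\lambda-\mu\varepsilon_\mu}{\lambda-\mu}. \tag{A.6}$$

The left side of (1) is therefore

$$\frac{\lambda\psi(\lambda)-\mu\psi(\mu)}{\lambda-\mu}-\psi(\lambda)-\psi(\mu)=\frac{\mu\psi(\lambda)-\lambda\psi(\mu)}{\lambda-\mu}=\lambda\mu\,h[\lambda,\mu].$$

The case $\lambda=\mu$ follows because $\varepsilon_\mu$ is continuous in total variation for $\mu\neq0$.

For (2), we have

$$f_\lambda(y)=|\lambda|^{-1}\,\mathrm E\big[e^{-(y-Y)/\lambda};\ (y-Y)/\lambda>0\big].$$

This function is bounded and continuous, and (A.1) gives $f_\lambda(0)=h(\lambda)$. Next, $f_{\lambda,\mu}(y)=\mathrm Ef_\lambda(y-\mu E')$ is bounded and jointly continuous in $(y,\mu)$. Its value at 0 follows from (A.6) when $\lambda\ne\mu$, and by continuity when $\lambda=\mu$. ∎

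For the second lemma, let

$$Y=b+\sum_{j=1}^k\lambda_jW_j, \tag{A.7}$$

where the $W_j$ are independent gamma variables with shapes $\alpha_j>0$, and the $\lambda_j$ are non-zero and of one sign. The support of $Y$ is a half-line with endpoint $b$. On its interior the density $f$ is positive, and the distribution function is smooth in $(y,b,\lambda_1,\dots,\lambda_k)$. To see this, rescale its defining integral to the unit simplex.

The size-bias identity $\mathrm E[W_jg(W_j)]=\alpha_j\mathrm Eg(W_j+E)$ gives two standard formulas (compare [3, 12]):

$$(y-b)f(y)=\sum_j\alpha_j\lambda_jf_{\lambda_j}(y), \tag{A.8}$$

$$\frac{\partial}{\partial\lambda_j}P(Y\ge y)=\alpha_jf_{\lambda_j}(y)\qquad(b\text{ fixed}). \tag{A.9}$$

They hold first against smooth test functions, and then pointwise in the interior of the support by continuity.

**Lemma A.2.** *Suppose that $Y$ in (A.7) has mean $-1$ and variance $1$, and that $P(Y\ge0)>0$. Put*

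$$c=f(0),\qquad\chi(\mu)=\psi(\mu)-c(\mu+\mu^2).$$

*If $\chi(\lambda_j)=0$ for every $j$, then all the $\lambda_j$ are equal, and $\chi>0$ strictly between $0$ and $\lambda_1$.*

*Proof.* We have $0<P(Y\ge0)<1$, so 0 is interior to the support and $c>0$. The moment conditions say that $-b=1+\sum_j\alpha_j\lambda_j$ and $\sum_j\alpha_j\lambda_j^2=1$.

Let $J$ be the open half-line containing the $\lambda_j$. For smooth $g$ and $\mu\in J$, define

$$\mathcal Lg(\mu)=\mu g'(\mu)+\sum_j\alpha_j\lambda_j\,g[\lambda_j,\mu]+b\,\frac{g(\mu)}\mu .$$

Apply (A.8) to $Y+\mu E$ at $y=0$. By Lemma A.1(2), the result is $\mathcal L\psi(\mu)=0$. For $w(\mu)=\mu+\mu^2$,

$$\mathcal Lw(\mu)=\mu+2\mu^2+\sum_j\alpha_j\lambda_j(1+\lambda_j+\mu)-\Big(1+\sum_j\alpha_j\lambda_j\Big)(1+\mu)=2\mu^2 .$$

Hence $\mathcal L\chi(\mu)=-2c\mu^2$.

Let $\mu\in J$ be a zero of $\chi$. Then $\chi[\lambda_j,\mu]=0$ whenever $\lambda_j\ne\mu$, and so

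$$\Big(1+\sum_{j:\lambda_j=\mu}\alpha_j\Big)\,\mu\chi'(\mu)=-2c\mu^2<0 .$$

Thus at every zero in $J$, the function $\chi$ passes from positive to negative as $|\mu|$ increases. It therefore has at most one zero in $J$, and is positive between 0 and that zero. ∎

## Appendix B: Standard families in the class $\mathcal B$

*Gamma laws and GGCs.* Differentiating in $\lambda$ verifies that

$$-\log(1-i\lambda u)-i\lambda u=-\frac{u^2}2\int_0^1\frac{2\lambda^2z\,dz}{1-i\lambda zu}. \tag{B.1}$$

So $\lambda G_\alpha$ has a law in $\mathcal B$ for either sign of $\lambda$. Integrating (B.1) against $U$ covers every GGC with finite variance. Summing it covers the series $\sum_j\lambda_j(E_j-1)$ with $\sum_j\lambda_j^2<\infty$. Up to location, these series include the Laplace, Gumbel and logistic laws.

*Quadratic polynomials.* After diagonalization, a polynomial of degree at most two in a normal vector is a constant plus a sum of independent terms $aZ^2+dZ$ [6]. Such a term has characteristic function

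$$(1-2iau)^{-1/2}\exp\Big\{-\frac{d^2u^2}{2(1-2iau)}\Big\}.$$

The first factor is covered by (B.1), and the second is the characteristic function of $B(0,d^2\delta_{2a})$.

*Other positive laws.* Bondesson's theorem ([4], Chapter 5) states that a density $f$ on $(0,\infty)$ is a GGC if, for each $x>0$, the product $f(xy)f(x/y)$ is a completely monotone function of $y+1/y$. This condition holds for the $F$, log-normal, inverse Gaussian and inverse gamma densities. It also holds for the Weibull density with shape at most 1, and for the Pareto density shifted to start at 0.

*Student's law.* Let $V$ be a GGC with finite mean, independent of $Z$. The characteristic function of $\sqrt V Z$ is (2.3) at $s=u^2/2$. With $\kappa=\sqrt{\lambda/2}$,

$$1+\lambda u^2/2=(1-i\kappa u)(1+i\kappa u).$$

So (B.1) shows that $\sqrt VZ$ has a law in $\mathcal B$. Taking $V$ inverse gamma gives Student's law with more than two degrees of freedom.
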